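# ONE-CYCLES ON HYPERKÄHLER VARIETIES OF $\mathrm{K3}^{[n]}$-TYPE

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a projective hyperkähler variety $X$ of $\mathrm{K3}^{[n]}$-type, $n\ge2$, that cannot be defined over a number field. We prove that its Chow group of $1$-cycles is not generated by rational curves, and that its Chow ring is not generated in codimension at most $2$. In both cases the quotient has uncountable dimension. For the fourfolds studied by Shen and Vial this decides, under the same hypothesis, the case of $1$-cycles that is left out in their theorem on intersection products. We obtain a similar result for the square of a K3 surface. The new cycles come from pairs of isogenous elliptic curves, and we detect them at a point with complex multiplication.

## Introduction

**0.1.** Let $X$ be a complex projective hyperkähler variety of $\mathrm{K3}^{[n]}$-type with $n\geq 2$. Following Beauville [1], one expects the Chow ring $\mathrm{CH}(X)$ to have a structure much like that of an abelian variety. Most work in this direction concerns $0$-cycles or the subring generated by divisors.

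For $1$-cycles there are two evident sources: rational curves, and products of cycles of small codimension. Rational curves generate $\mathrm{CH}_1$ on a K3 surface (Bogomolov and Mumford, see [19]) and on a rationally connected variety (Tian and Zong [23]). On $X$ they generate $\mathrm{CH}_1$ modulo homological equivalence; see Mongardi and Ottem [18]. It is natural to ask whether these two sources give all $1$-cycles.

The question takes a precise form in the work of Shen and Vial [22]. For $F$ the Hilbert square of a K3 surface or the variety of lines on a cubic fourfold, they use a Fourier transform to decompose $\mathrm{CH}^i(F)$ into pieces $\mathrm{CH}^i(F)_s$. For Hilbert squares and for very general cubics they prove that $\mathrm{CH}^i(F)_s\cdot \mathrm{CH}^j(F)_r\subseteq \mathrm{CH}^{i+j}(F)_{r+s}$, and they obtain equality unless the target is $\mathrm{CH}^2(F)_0$ or $\mathrm{CH}^3(F)_2$. The first exception is already visible in cohomology. The second concerns homologically trivial $1$-cycles. For the variety of lines they show that
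$$\mathrm{CH}^3(F)_2=A\oplus g\cdot \mathrm{CH}^2(F)_2,$$
where $g$ is the Plücker class and Voisin's self-map acts on $A$ as multiplication by $4$. As far as we know, it has not been decided whether $A$ is zero.

We do three things in this paper.

(1) For $X$ not defined over $\overline{\mathbb Q}$ we show that the two sources are far from sufficient. By Thm. 4.3, the quotient of $\mathrm{CH}_1(X)$ by all constant cycle curves and all polynomials in cycles of codimension $\le 2$ has uncountable dimension. The hypothesis excludes only countably many varieties. For the varieties of lines that satisfy it, $A$ has uncountable dimension; see Cor. 4.4.

(2) For a K3 surface $S$ not defined over $\overline{\mathbb Q}$ we show in Cor. 4.2 that $\mathrm{CH}_1(S\times S)$ is not generated by exterior products.

(3) We give a method to detect the cycles involved. Take elliptic curves $f_i\colon E_i\to X$ and an isogeny $\varphi\colon E_1\to E_2$, and consider the image of $(f_1,f_2\varphi)$ in $X\times X$. As $X$ varies over a curve $B$, such data are parametrized by a surface $T$. We attach to them a section of the torsion sheaf $\Omega^2_{T/B}$. We show that this section is non-zero at a suitable point where the $j$-map is critical and $\varphi$ is a complex multiplication. A monodromy argument then carries the information to the generic point of $T$; see Prop. 3.6.

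**0.2. Remark.** Several of our tools are borrowed. The invariant in Section 1, obtained by spreading out a cycle, goes back to Bloch [3]; see also Nori [20] and Green and Griffiths [12]. The invariant in 3.1 is a variant of Voisin's infinitesimal invariant [25], and testing a cycle at a singular member of a family is familiar from Clemens [8]. The deformation argument in 2.1 is of the kind found in [5], [19] and [21]. Correspondences built from families of elliptic curves occur, for other purposes, in Voisin [26].

**0.3. Notation and conventions.** Varieties are over $\mathbb C$ unless we say otherwise. Chow groups and singular cohomology have $\mathbb Q$-coefficients, and Tate twists are omitted. The subscripts "hom" and "alg" indicate homologically and algebraically trivial cycles. By $\mathrm{K3}^{[1]}$-type we mean a K3 surface. A curve in $X$ is a *constant cycle curve* [14] if all its points have the same class in $\mathrm{CH}_0(X)$; rational curves are examples. A $1$-cycle on $X\times X$ is *decomposable* if it is a linear combination of exterior products.

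## 1. An invariant of homologically trivial cycles

**1.1.** Let $X$ be projective of $\mathrm{K3}^{[n]}$-type, $n\ge1$, with symplectic form $\sigma$ and Beauville–Bogomolov form $q$. The odd cohomology of $X$ vanishes. Let $V\subset H^2(X)$ be the orthogonal complement of the Néron–Severi group. It is an irreducible Hodge structure, and it is the annihilator of the classes of algebraic curves. Put
$$W:=\ker\bigl(q\colon \mathrm{Sym}^2V\to\mathbb Q\bigr).$$
We view $W$ as a space of symmetric tensors in $V\otimes V\subset H^4(X\times X)$. For $\eta\in V^{1,1}$ we have $\sigma\otimes\eta+\eta\otimes\sigma\in W^{3,1}$. If $n\geq2$, the restriction to the diagonal $\Delta^*\colon W\to H^4(X)$ is injective [24].

**1.2.** We shall use three known results.

(a) Projective varieties of $\mathrm{K3}^{[n]}$-type satisfy the Lefschetz standard conjecture (Charles and Markman [7]). By [15] and [16], their homological motives therefore generate a semisimple abelian category. On $V$ the form $q$ is proportional to $\int xy\,h^{2n-2}$, with $h$ ample, so both $V$ and $W$ are kernels of algebraic maps. Hence there are correspondences $\pi_V$ on $X$ and $\pi_W$ on $X\times X$ such that $\pi_V^*$ and $\pi_W^*$ are projectors of the total cohomology onto $V$ and $W$. For $n\geq 2$ the map $\Delta^*|_W$ has an algebraic left inverse.

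(b) Every rational Hodge isometry $H^2(X)\to H^2(X')$ between projective varieties of $\mathrm{K3}^{[n]}$-type is induced by an algebraic correspondence (Buskin [6] for $n=1$, Markman [17] in general).

(c) Every morphism of Hodge structures from $V$ to a Tate twist of $W$ is zero. Indeed, by Zarhin [27] the complexified Hodge group of $V$ is a product of groups $\mathrm{SO}_k$ with $k\ge3$, or a product of groups $\mathrm{GL}_k$. Moreover, $V_{\mathbb C}$ is the sum of the standard representations of the factors, together with their duals in the second case. None of these occurs in $\mathrm{Sym}^2V_{\mathbb C}$.

**1.3.** Let $\mathcal Y\to T$ be a smooth projective morphism of smooth varieties whose fibres have no odd cohomology. Let $z\in\mathrm{CH}^c(\mathcal Y)$ be homologically trivial on the fibres. Its class lies in the second step of the Leray filtration, and so defines
$$m(z)\in H^2(T,H^{2c-2}),$$
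where $H^{2c-2}$ is the local system of the cohomology of the fibres. This class is compatible with base change and with relative correspondences. It vanishes on a product of two fibrewise homologically trivial cycles, because the Leray filtration is multiplicative.

Now let $Y$ be a smooth projective variety, given with finitely many cycles and morphisms. A *model* of these data is a family over a smooth irreducible $\overline{\mathbb Q}$-variety $T$, together with a complex point of $T$ that lies over the generic point and whose fibre is the given data. By the cohomology of $T$ we mean that of $T(\mathbb C)$. If $Y$ has no odd cohomology we obtain a homomorphism
$$m\colon \mathrm{CH}^c(Y)_{\hom}\longrightarrow \varinjlim_T H^2\bigl(T,H^{2c-2}(Y)\bigr),$$
where the limit is over all models. It commutes with correspondences. A class on a model $T$ vanishes in the limit if and only if it vanishes on a dense Zariski open subset of $T$. To see this, restrict from a larger model to a multisection and use the transfer.

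For a $1$-cycle the coefficients are $H^4(Y)^\vee$. If $Y=X\times X$ we may restrict to $W$, and we write $m_W(z)$ for the resulting class with coefficients in $W^\vee$. For $z\in\mathrm{CH}_1(X)_{\hom}$ we put $m_W(z):=m_W(\Delta_*z)$.

**1.4. Lemma.** *The class $m_W(z)$ is zero in each of the following cases.*

(i) *$z\in\mathrm{CH}_1(X\times X)_{\hom}$ is decomposable.*

(ii) *$z\in\mathrm{CH}_1(X)_{\hom}$ is a linear combination of constant cycle curves.*

(iii) *$z=a\cdot b\in \mathrm{CH}_1(X)$ with $a\in\mathrm{CH}^2(X)_{\hom}$.*

*Proof.* (i) Applying $(\pi_V\times\pi_V)_*$ does not change $m_W(z)$. But $\pi_{V*}$ makes every $0$-cycle and every $1$-cycle homologically trivial, so we obtain a sum of products of two homologically trivial cycles.

(ii) Let $\tilde C\to X$ be the normalization of a constant cycle curve $C$. By Bloch and Srinivas [4], its graph is a sum of exterior products in $\mathrm{CH}_1(\tilde C\times X)$. Hence $\Delta_*[C]$ is decomposable, and (i) applies.

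(iii) A curve in $X$ is a correspondence from $X$ to a point, and it sends $a$ to zero for dimension reasons. So $m(a)$ is annihilated by all curve classes, which means that it has coefficients in $V$. Now $m_W(z)$ is the image of $m(a)$ under the map $V\to W^\vee$ given by $b$, and this map is zero by 1.2(c). ∎

## 2. Families of elliptic curves

**2.1. Proposition.** *Let $X$ be projective of $\mathrm{K3}^{[n]}$-type. There exist a projective variety $X'$ of the same type, a rational Hodge isometry $H^2(X)\cong H^2(X')$, a non-isotrivial elliptic surface $\Sigma\to\Gamma$ with a section, and a rational map $f\colon\Sigma\dashrightarrow X'$ with $f^*\sigma\ne0$.*

*Proof.* Let $h$ be an ample class on $X$ and write $q(h)=2k$. Choose a non-isotrivial elliptic K3 surface $S$ with zero section $L$, and a smooth fibre $C$. The class $h'=L+(k+1)C$ in $H^2(S)\subset H^2(S^{[n]})$ has $q(h')=2k$.

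Write $C=\mathbb C/\langle ne_1,e_2\rangle$ and put $E=\mathbb C/\langle e_1,(k+1)e_2\rangle$. Map $E$ and $L$ to $S^{[n]}$ by
$$x\mapsto\{x,x+e_1,\dots,x+(n-1)e_1\}\quad\text{and}\quad x\mapsto\{x,e_1,\dots,(n-1)e_1\},$$
respectively. Gluing at the origin gives an unramified stable map $\nu\colon E\cup L\to S^{[n]}$ of genus $1$. Its image consists of reduced subschemes, and its class is the functional $q(h',-)$. Its normal bundle $N$ has degree $0$, so $\chi(N)=0$.

We claim that $h^0(N)\le1$. We have $N_L=\mathcal O(-2)\oplus\mathcal O^{2n-2}$. Sections of $N|_L$ are sections of $N_L$ with at most a simple pole at the node, in the direction of $T_E$; see [11], Lemma 2.6. This direction has a non-zero component in $\mathcal O(-2)$. Hence global sections of $N|_L$ have no pole, and they are constant sections of $\mathcal O^{2n-2}$. Such a section is determined by its value in the fibre of $N$ at the node, since the kernel of $N_L\to N|_L$ at that point is the line $T_E$. It follows that no section of $N$ smooths the node, and that $H^0(N)$ injects into $H^0(N_E)$.

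The universal subscheme over $E$ is the connected étale cover $\rho\colon\mathbb C/\langle ne_1,(k+1)e_2\rangle\to E$. As $T_S|_C$ is an extension of $\mathcal O$ by $\mathcal O$, the pull-back of $T_{S^{[n]}}$ to $E$ is an extension of $\rho_*\mathcal O$ by $\rho_*\mathcal O$. So it is semistable of degree $0$, and $\mathcal O_E$ occurs twice among its Jordan–Hölder factors. In $N_E$ it therefore occurs once. This proves the claim.

Let $\mathfrak D$ be the Kuranishi space of $S^{[n]}$, and let $\mathfrak M$ be the reduced germ at $\nu$ of the space of stable maps to the fibres of the Kuranishi family. Then $\dim\mathfrak M\ge\dim\mathfrak D+\chi(N)=\dim\mathfrak D$. On the other hand, $\mathfrak M$ maps to the smooth hypersurface $\mathfrak D'$ on which $h'$ stays of type $(1,1)$, and the kernel of the tangent map has dimension at most $1$. So $\mathfrak M\to\mathfrak D'$ is smooth of relative dimension $1$.

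The central fibre is obtained by moving $C$. Along it the $j$-invariant is not constant. Further, if the form on $S$ is $\alpha(\gamma)\,d\gamma\wedge dx$, with $\gamma$ a coordinate on the base, then $\sigma$ pulls back to $n\alpha(\gamma)\,d\gamma\wedge dx\neq0$ on the family of the curves $E$. Both properties persist for the genus $1$ components over nearby points of $\mathfrak D'$. The corresponding manifolds $X'$ are projective because $q(h')>0$; see [13]. Their spaces of stable maps are algebraic, so after a base change we obtain $\Sigma$ and $f$.

The periods of these $X'$ fill an open subset of the period domain of $h'^\perp$. By Witt's theorem there is a rational isometry $H^2(X)\to H^2(S^{[n]})$ taking $h$ to $h'$. The group $\mathrm O(h'^\perp)(\mathbb R)$ is transitive on the period domain, and its rational points are dense, since it is generated by reflections. So we can choose the isometry in such a way that the period of $X$ lands in our open subset. ∎

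**2.2.** Until the end of Section 3 we assume that $X$ is not defined over $\overline{\mathbb Q}$, and that $X$ itself receives a map $f\colon\Sigma\dashrightarrow X$ as in the proposition.

Let $M$ be the connected affine modular curve of full level $3$. After a base change, $\Sigma$ is the minimal model of the pull-back of the universal curve under a finite map $\Gamma\to\overline M$. Choose an affine model $B$ for all these data, including $\pi_W$. We then have:

- a family $\mathcal X\to B$, with a relative symplectic form $\sigma$;
- a smooth family $G\to B$ of connected affine curves, with a map $j\colon G\to M$ such that $G\to M\times B$ is finite;
- the elliptic curve $\mathcal E\to G$ pulled back from $M$, with a smooth projective compactification $\overline{\mathcal E}\to B$ that extends $\Sigma$;
- a cycle $P$ on $\overline{\mathcal E}\times_B\mathcal X$ that extends the graph of $f$.

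For a tangent vector $v$ on $B$, let $\eta_v\in V^{1,1}$ be the contraction of $\sigma$ with the Kodaira–Spencer class of $v$. At the generic point we have $\eta_v\ne0$ for some $v$. Otherwise the family would be locally trivial, and $X$ would be isomorphic to a fibre over a $\overline{\mathbb Q}$-point.

Let $U\subset G$ be a small polydisc with coordinates $(b,\gamma)$, where $b$ is the point of $B$. Lift $j$ to a map $\tau$ from $U$ to the upper half plane. On the fibres $\mathbb C/\langle1,\tau\rangle$ we have the form $\omega=dx$. Contracting it with the Kodaira–Spencer class of $\partial/\partial\tau$ gives a generator $\chi$ of $H^1(\mathcal E_U,\mathcal O)$. Write
$$P^*\sigma=a\,d\gamma\wedge\omega,\qquad a\in\mathcal O(U).$$
Lift a vector field $v$ on $B$ to $U$ by requiring $v(\gamma)=0$. With a suitable choice of the sign of $\chi$ we have
$$P^*\eta_v=v(\tau)\,a\,d\gamma\wedge\chi\qquad\text{and}\qquad \frac{\partial\tau}{\partial\gamma}\,d\gamma\wedge\chi=0 \tag{1}$$
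in $H^1(\mathcal E_U,\Omega^1_{\mathcal E/B})$.

To prove the first identity, note that $P^*$ is a morphism of variations of Hodge structure. So $P^*\eta_v$ is the contraction of $P^*\sigma$ with the obstruction to lifting $v$ to $\overline{\mathcal E}$. Over $U$ this obstruction is $v(\tau)$ times the Kodaira–Spencer class of $\partial/\partial\tau$. The second identity holds because, up to sign, the class in question comes from $\omega$ under the connecting map of $0\to\Omega^1_{U/B}\to\Omega^1_{\mathcal E/B}\to\Omega^1_{\mathcal E/U}\to0$.

**2.3. Lemma.** *After replacing $B$ by a model étale over it, there are a section $s\colon B\to G$ and integers $e\geq 2$ and $0\le r\le e-2$ with the following properties. On every fibre $G_b$ the map $j$ has ramification index $e$ at $s(b)$, and $a$ vanishes to order $r$ at $s(b)$. The map $c:=j\circ s\colon B\to M$ is submersive.*

*Proof.* We may assume that the ramification points form disjoint sections $s$, along which the ramification index $e$ and the order $r$ of $a$ are constant. Near such a section we can choose $\gamma$ so that
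$$\tau(b,\gamma)=\tau(s(b))+\gamma^e. \tag{2}$$

We work on the generic fibre $\varpi\colon\Sigma\to\Gamma$, and we choose $v$ with $\eta_v\neq0$. Let $D$ be the union of the singular fibres, which are semistable. The morphism of mixed Hodge structures $V\to H^2(\Sigma\setminus D)$ is non-zero on $\sigma$, hence injective. By strictness [10], the image of $\eta_v$ in $H^1\bigl(\Sigma,\Omega^1_\Sigma(\log D)\bigr)$ is non-zero.

Consider the exact sequence
$$0\to\varpi^*\Omega^1_\Gamma(\log)\to\Omega^1_\Sigma(\log D)\to\omega_{\Sigma/\Gamma}\to0,$$
where the poles on $\Gamma$ are at the cusps (cf. [9]). Its connecting map under $\varpi_*$ is the logarithmic Kodaira–Spencer map. This is an isomorphism except at the ramification points of $j$ over $M$. So $\varpi_*\Omega^1_\Sigma(\log D)=\Omega^1_\Gamma(\log)$, which has no $H^1$. Also, $R^1\varpi_*\Omega^1_\Sigma(\log D)$ has torsion only at those ramification points.

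Thus $P^*\eta_v$ gives a non-zero section of $R^1\varpi_*\Omega^1_\Sigma(\log D)$. By (1) this section vanishes at the unramified points over $M$, so it is non-zero at some ramification point. At that point $v(\tau\circ s)\cdot a$ is not divisible by $\gamma^{e-1}$, by (1) and (2). Hence $dc(v)\ne0$ and $r\le e-2$. It remains to shrink $B$. ∎

## 3. Cycles obtained from isogenies

**3.1.** We first describe the infinitesimal invariant. Let $B_1$ be a smooth affine curve. For a smooth variety $Z$ with an arbitrary morphism to $B_1$, consider the ring $\bigoplus H^j(Z,\Omega^i_{Z/B_1})$. It is contravariant in $Z$. It receives a homomorphism from $\bigoplus H^j(Z,\Omega^i_Z)$, so a cycle $z$ has a class $\mathrm{cl}(z)$ in it.

If $z$ is homologically trivial on $Z$ then $\mathrm{cl}(z)=0$. Indeed, for $z$ of codimension $k$ the class comes from $\mathbb H^{2k}(\overline Z,\Omega^{\ge k}(\log))$, with $\overline Z$ a good compactification, and this group injects into $H^{2k}(Z,\mathbb C)$ by [10].

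If $\rho\colon Z'\to Z$ is smooth and projective of relative dimension $d$, the projection $\Omega^{i+d}_{Z'/B_1}\to\rho^*\Omega^i_{Z/B_1}\otimes\Omega^d_{Z'/Z}$ and the trace define a push-forward $\rho_*$. It is compatible with push-forward of cycles, with composition and with base change, and it satisfies the projection formula. These are the only push-forward maps we need.

Let $T_1\to B_1$ be a morphism from a smooth surface, and let $\mathcal Y\to B_1$ be smooth and projective of relative dimension $d$. For $z\in\mathrm{CH}^{d-1}(\mathcal Y_{T_1})$ and $\psi\in H^1(\mathcal Y,\Omega^3_{\mathcal Y/B_1})$ we put
$$\delta(z,\psi):=\mathrm{pr}_{T_1*}\bigl(\mathrm{cl}(z)\cdot\psi\bigr)\in H^0(T_1,\Omega^2_{T_1/B_1}).$$
For a correspondence $\Phi$ over $B_1$ the projection formula gives $\delta(\Phi_*z,\psi)=\delta(z,\Phi^*\psi)$.

**3.2.** We return to the situation of Lemma 2.3. As $c$ is dominant, we can choose $b_0\in B(\overline{\mathbb Q})$ such that the elliptic curve $E_0$ given by $c_0:=c(b_0)$ has complex multiplication. Put $x_0:=s(b_0)$. The degree on $\mathrm{End}(E_0)$ is a primitive positive binary quadratic form, so it represents infinitely many primes. Choose $\lambda\in\mathrm{End}(E_0)$ of prime degree $\ell>3$, large enough for Lemma 3.3 below. Note that $\lambda\neq\bar\lambda$.

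Consider the curve that classifies triples $(c_1,c_2,\varphi)$, where $c_i\in M$ and $\varphi\colon E_{c_1}\to E_{c_2}$ is an isogeny of degree $\ell$. Let $M'$ be its connected component through $y_0:=(c_0,c_0,\lambda)$. The projections $q_1,q_2\colon M'\to M$ are finite étale. The first has degree $\ell+1$, with monodromy group $\mathrm{PSL}_2(\mathbb F_\ell)$ acting on $\mathbb P^1(\mathbb F_\ell)$. Put
$$\widetilde T:=(G\times_BG)\times_{M\times M}M',\qquad t_0:=(x_0,x_0,\lambda),$$
and let $p\colon\widetilde T\to B$ be the projection. Its fibres are curves.

Let $\tau_0=\tau(x_0)$. Near $y_0$ the curve $M'$ is given by $\tau_1=\mu(\tau_2)$, where $\mu$ is a Möbius transformation with $\mu(\tau_0)=\tau_0$ and $\mu'(\tau_0)=\ell/\lambda^2=\bar\lambda/\lambda\ne1$. The function $u=\tau\circ s-\tau_0$ is part of a coordinate system on $B$. By (2), a local equation of $\widetilde T$ at $t_0$ is
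$$\tau_0+u+\gamma_1^e=\mu(\tau_0+u+\gamma_2^e).$$
Solving for $u$ we find
$$u=\Xi(\gamma_1^e,\gamma_2^e), \tag{3}$$
where $\Xi(0,0)=0$ and both first partial derivatives of $\Xi$ are non-zero at the origin. In particular $\widetilde T$ is smooth at $t_0$. Let $T$ be a smooth irreducible open neighbourhood of $t_0$, defined over $\overline{\mathbb Q}$.

Over $T$ we have the two pull-backs $\mathcal E_1$, $\mathcal E_2$ of $\mathcal E$ and the universal isogeny $\varphi\colon\mathcal E_1\to\mathcal E_2$. Let $\epsilon_1\colon\mathcal E_1\to\mathcal E$ be the projection, and let $\epsilon_2$ be the composition of $\varphi$ with the projection $\mathcal E_2\to\mathcal E$. Put $\mathcal Y=\mathcal X\times_B\mathcal X$. On $\mathcal E_1\times_B\mathcal Y$ we have the cycles $P_i=(\epsilon_i\times\mathrm{pr}_i)^*P$. Let $Z$ be the push-forward of $P_1\cdot P_2$ to $\mathcal Y_T$. Over a general point of $T$ this is the curve $x\mapsto\bigl(f(x),f(\varphi x)\bigr)$. Finally put
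$$z:=\pi_{W*}Z.$$
This is a family of homologically trivial $1$-cycles, because $\pi_W^*$ is zero on $H^2$.

**3.3. Lemma.** *If $\ell$ is large enough, only one irreducible component of $p^{-1}(b_0)$ passes through $t_0$.*

*Proof.* Let $\mathfrak G$ be the monodromy group of $G_{b_0}\to M$, and let $\beta\subset M$ be its branch locus. These do not depend on $\ell$. For each $c'\in\beta$ the number of isogenies $E_0\to E_{c'}$ of degree $\ell$ is $O(\sqrt\ell)$, since $\mathrm{Hom}(E_0,E_{c'})$ is a positive definite lattice of rank at most $2$. So for large $\ell$ there is a point $y\in M'$ with $q_1(y)=c_0$ and $q_2(y)\notin\beta$. We also assume $\ell\geq|\mathfrak G|$.

Let $\Pi$ be the fundamental group of $M'\setminus(q_1^{-1}\beta\cup q_2^{-1}\beta)$. It acts on the fibres $I_1$, $I_2$ of the two pull-backs of $G_{b_0}$. The irreducible components of the fibre of $\widetilde T$ over $b_0$ correspond to the orbits of $\Pi$ in $I_1\times I_2$.

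The image of $\Pi$ under $q_1$ is a subgroup of index $\ell+1$ in $\pi_1(M\setminus\beta)$. It is maximal, because the action on $\mathbb P^1(\mathbb F_\ell)$ is doubly transitive. As $\ell+1>|\mathfrak G|$, it surjects to $\mathfrak G$. So $\Pi$ acts on $I_1$ through the whole of $\mathfrak G$.

A loop around $y_0$ acts on $I_1\times I_2$ as a pair $(\iota_1,\iota_2)$. A loop around $y$ acts as $(\iota_1',1)$. Both $\iota_1$ and $\iota'_1$ are local monodromies at $c_0$, so they are conjugate in $\mathfrak G$. Hence the image of $\Pi$ contains $(\iota_1,1)$, and therefore also $(1,\iota_2)$. Let $O_i\subset I_i$ be the cycle of $\iota_i$ that corresponds to $x_0$. Then $O_1\times O_2$ lies in a single $\Pi$-orbit, and it accounts for all branches through $t_0$. ∎

**3.4.** By a *slice* we mean a morphism $B_1\to B$ from a smooth irreducible affine curve, together with a point over $b_0$ at which the composite $B_1\to M$ is étale. We denote this point again by $b_0$. By (3), the surface $T\times_BB_1$ is smooth at $t_0$, with local coordinates $\gamma_1,\gamma_2$. We write $T_1$ for any smooth irreducible Zariski open neighbourhood of $t_0$ in it, and we pull back all our data to $B_1$ and $T_1$.

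**3.5. Lemma.** *For every slice and every such $T_1$, the class $m_W(z)\in H^2(T_1,W^\vee)$ is non-zero.*

*Proof.* We may assume that $T_1$ is affine. Let $v$ be a vector field on $B_1$ that does not vanish at $b_0$, and put $\psi=\sigma\otimes\eta_v+\eta_v\otimes\sigma$. This is a section of $W^{3,1}$, so $\pi_W^*\psi=\psi$ and $\delta(z,\psi)=\delta(Z,\psi)$. We calculate the latter on $\mathcal E_1\times\mathcal Y$, integrating first along the fibres of $\mathcal Y$. This gives
$$\delta(z,\psi)=\int_{\mathcal E_1/T_1}\bigl(\epsilon_1^*P^*\sigma\cdot\epsilon_2^*P^*\eta_v+\epsilon_1^*P^*\eta_v\cdot\epsilon_2^*P^*\sigma\bigr).$$
By (1) and (2), near $t_0$ this equals
$$v(u)\,a(u,\gamma_1)\,a(u,\gamma_2)\,\kappa\;d\gamma_1\wedge d\gamma_2,\qquad \kappa=\int\bigl(\varphi^*\omega\wedge\chi-\omega\wedge\varphi^*\chi\bigr).$$
At $t_0$ we have $\varphi^*\omega=\lambda\omega$ and $\varphi^*\chi=\bar\lambda\chi$. Hence
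$$\kappa(t_0)=(\lambda-\bar\lambda)\int\omega\wedge\chi\neq0.$$

By (3), the stalk of $\Omega^2_{T_1/B_1}$ at $t_0$ is
$$\mathbb C\{\gamma_1,\gamma_2\}/(\gamma_1^{e-1},\gamma_2^{e-1})\cdot d\gamma_1\wedge d\gamma_2,$$
and $u$ acts on it as zero. So $\delta(z,\psi)$ is a unit times $(\gamma_1\gamma_2)^r\,d\gamma_1\wedge d\gamma_2$. As $r\le e-2$, it is non-zero.

Now suppose that $m_W(z)=0$. Then $m(\pi_{W*}z)=0$. An affine surface has no cohomology above degree $2$ with coefficients in a local system, so $\pi_{W*}z$ is homologically trivial on the total space $\mathcal Y_{T_1}$. By 3.1 we get $\delta(z,\psi)=\delta(\pi_{W*}z,\psi)=0$, a contradiction. ∎

**3.6. Proposition.** *For every slice, $m_W(z)$ is non-zero on every non-empty Zariski open subset of $T_1$.*

*Proof.* The vectors in $W^\vee$ with finite orbit under $\pi_1(B_1)$ form a local system with finite monodromy. Replacing $B_1$ by a finite étale cover, which is again a slice, we may assume that all these vectors are invariant.

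Suppose $m_W(z)$ vanishes on the complement of a curve $D=\bigcup D_i$. We may shrink $T_1$ around $t_0$ until every $D_i$ is a principal divisor and passes through $t_0$. By Lemma 3.3 we may also assume that the fibre of $T_1$ over $b_0$ is irreducible. By purity, $m_W(z)$ is the image of an element $(w_i)$ of
$$H^2_D(T_1,W^\vee)=\bigoplus_iH^0(D_i\cap D_{\mathrm{reg}},W^\vee).$$

If $D_i$ dominates $B_1$, then $w_i$ is fixed by a subgroup of finite index in $\pi_1(B_1)$. So it extends to a global section $w$, and its contribution is $[D_i]\cup w=0$. If $D_i$ does not dominate $B_1$, it is the fibre over $b_0$. Its contribution is then pulled back from $H^2(B_1,W^\vee)$, which is zero because $B_1$ is an affine curve. Hence $m_W(z)=0$ on $T_1$, contradicting Lemma 3.5. ∎

## 4. Consequences for the Chow ring

**4.1. Theorem.** *Let $X$ be a projective variety of $\mathrm{K3}^{[n]}$-type, $n\ge1$, that is not defined over $\overline{\mathbb Q}$. Then the image of $\mathrm{CH}_1(X\times X)_{\mathrm{alg}}$ under $m_W$ has uncountable dimension.*

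*Proof.* Let $X'$ be as in Prop. 2.1. By 1.2(b) there is a correspondence $\Phi$ from $X'$ to $X$ that induces the isometry, and $\Phi\times\Phi$ identifies the two spaces $W$. Further, $X'$ is not defined over $\overline{\mathbb Q}$. If it were, the variation $V$ would be constant on a common model, and the Kodaira–Spencer map for $X$ would vanish. So we may replace $X$ by $X'$ and use the constructions of Section 3.

Let $K\subset\mathbb C$ be the algebraic closure of $\overline{\mathbb Q}(B)$. Let $\Theta$ be an irreducible component of the fibre of $T$ over the chosen generic point of $B$. It is a curve defined over the countable field $K$. Choose uncountably many complex points $t_\alpha\in\Theta$ that are generic and independent over $K$. The corresponding cycles $z_{t_\alpha}$ on $X\times X$ are algebraically equivalent to each other. It therefore suffices to show that the classes $m_W(z_{t_\alpha})$ are linearly independent.

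Suppose that $\sum_{i=1}^k n_i\,m_W(z_{t_i})=0$ with $n_1\ne0$. By 1.3 this relation holds on a dense open subset $U$ of the $\overline{\mathbb Q}$-Zariski closure of $(t_1,\dots,t_k)$ in $T^k$. We can choose $t_2',\dots,t_k'\in\Theta(K)$ with $(t_1,t_2',\dots,t'_k)\in U$. Restricting the relation to the closure of this point, and shrinking, we obtain a commutative diagram
$$\begin{array}{ccc}T'&\longrightarrow&T^\circ\\ \downarrow&&\downarrow\\ B'&\longrightarrow&B\end{array}$$
with the following properties: $T^\circ\subset T$ is dense and open, $T'\to T^\circ$ is a finite étale cover, $B'\to B$ is étale, and the pull-back of $m_W(z)$ to $T'$ comes from $H^2(B',W^\vee)$.

The complement $T\setminus T^\circ$ has finite fibres over a dense open subset of $B$. Choose a slice $B_1\subset B$ that meets this open subset. Then $T_1\cap T^\circ$ is non-empty. The curve $B'\times_BB_1$ has no compact component, so its $H^2$ with coefficients in $W^\vee$ is zero. Hence $m_W(z)$ vanishes on a finite étale cover of $T_1\cap T^\circ$, and by transfer it vanishes on $T_1\cap T^\circ$. This contradicts Prop. 3.6. ∎

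**4.2. Corollary.** *Let $S$ be a projective K3 surface that is not defined over $\overline{\mathbb Q}$. Then the quotient of $\mathrm{CH}_1(S\times S)$ by the decomposable cycles has uncountable dimension.*

*Proof.* Combine the theorem with Lemma 1.4(i). ∎

**4.3. Theorem.** *Let $X$ be a projective variety of $\mathrm{K3}^{[n]}$-type, $n\ge2$, that is not defined over $\overline{\mathbb Q}$. Let $R\subset\mathrm{CH}(X)$ be the sum of the subring generated by $\mathrm{CH}^1(X)$ and $\mathrm{CH}^2(X)$ and the ideal generated by $\mathrm{CH}^2(X)_{\hom}$. Let $R'\subset\mathrm{CH}_1(X)$ be spanned by $R^{2n-1}$ and the classes of all constant cycle curves.*

(i) *The image of $\mathrm{CH}_1(X)_{\mathrm{alg}}$ in $\mathrm{CH}_1(X)/R'$ has uncountable dimension. In particular, $\mathrm{CH}_1(X)$ is not generated by rational curves.*

(ii) *For $3\le i\le 2n-1$ the image of $\mathrm{CH}^i(X)_{\mathrm{alg}}$ in $\mathrm{CH}^i(X)/R^i$ has uncountable dimension.*

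*Proof.* By 1.2(a) there is a correspondence $\Psi$ from $X\times X$ to $X$ such that $\Psi^*\circ\Delta^*$ is the identity on $W$. For $h$ ample there is also a correspondence $\Lambda$ that inverts $h^{2n-4}\colon H^4(X)\to H^{4n-4}(X)$. If $y\in\mathrm{CH}_1(X\times X)_{\mathrm{alg}}$ then $\Lambda_*\Psi_*y\in\mathrm{CH}^3(X)_{\mathrm{alg}}$, and
$$m_W\bigl(h^{2n-4}\cdot\Lambda_*\Psi_*y\bigr)=m_W(y).$$
By Thm. 4.1, the image of $h^{2n-4}\cdot\mathrm{CH}^3(X)_{\mathrm{alg}}$ under $m_W$ therefore has uncountable dimension.

Let $R''\subset R'$ be the span of the cycles in (ii) and (iii) of Lemma 1.4. Then $m_W(R'')=0$. Moreover, $R'/R''$ is finite-dimensional, because $\mathrm{CH}^1(X)$, $\mathrm{CH}^2(X)/\mathrm{CH}^2(X)_{\hom}$ and $H_2(X)$ are. Hence the image of $h^{2n-4}\cdot\mathrm{CH}^3(X)_{\mathrm{alg}}$ in $\mathrm{CH}_1(X)/R'$ has uncountable dimension. This proves (i). Since $h\cdot R\subset R$, it also proves (ii). ∎

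**4.4. Corollary.** *Let $F$ be the Hilbert square of a projective K3 surface or the variety of lines on a smooth cubic fourfold, and assume that $F$ is not defined over $\overline{\mathbb Q}$. Then $\mathrm{CH}^1(F)\cdot\mathrm{CH}^2(F)_2$ has uncountable codimension in $\mathrm{CH}^3(F)_2$. For the variety of lines, the eigenspace $A$ of 0.1 contains a space of algebraically trivial cycles of uncountable dimension.*

*Proof.* By the description of the Fourier decomposition in [22], Thm. 2, we have $\mathrm{CH}^3(F)_2=\mathrm{CH}^3(F)_{\hom}$. The first assertion now follows from Thm. 4.3. It is also shown in [22] that $\mathrm{CH}^2(F)_2$ is the image of the $0$-cycles of degree zero under a correspondence, so it consists of algebraically trivial cycles. Hence
$$\mathrm{CH}^3(F)_{\mathrm{alg}}=\bigl(A\cap \mathrm{CH}^3(F)_{\mathrm{alg}}\bigr)\oplus g\cdot\mathrm{CH}^2(F)_2,$$
and the second assertion follows from Thm. 4.3 as well. ∎

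**4.5. Remarks.** (i) Complex multiplication enters the calculation in Lemma 3.5 through the factor $\lambda-\bar\lambda$. Taking $\varphi$ to be the identity would not work. On a K3 surface this gives the cycle $\Delta_*f_*[E]$, which is decomposable by the results of Beauville and Voisin [2].

(ii) Two questions remain open. Our proof needs a non-constant period map, so it says nothing about the countably many $X$ that are defined over $\overline{\mathbb Q}$. Also, the cycles in Thm. 4.3 are algebraically trivial, so we do not decide whether the Griffiths group of $1$-cycles on $X$ vanishes.
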